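\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{DP-Coloring Cartesian Products with\\ Unbalanced Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaul, Mudrock, Sharma, and Stratton proved that $\chi_{DP}(G \square H) \leq \chi_{DP}(G)+\col(H)-1$, with equality for $H=K_{k,t}$ once $t$ reaches the $k$th power of a value of the DP color function of $G$. They asked for the least $t$ that gives equality, denoted $f(G,k)$. For a fixed graph $G$ with an edge, the known upper bounds on $f(G,k)$ are superexponential in $k$. We show that $f(G,k)=e^{\nu k}k^{O(1)}$, where $\nu$ is the least order of a subgraph having the same DP-chromatic number as $G$, and we determine $f(G,k)$ up to a factor $O(k\ln k)$. We also sharpen the inequality itself for unbalanced bipartite factors. If $\theta>1$, $k$ is large in terms of $\theta$ and the maximum degree of $G$, and $B$ is any bipartite graph with degree $k$ on one side and $\lfloor e^{\theta k}\rfloor$ on the other, then
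\[
\chi_{DP}(G\square B)=k+\max\{\chi_{DP}(F): F\subseteq G,\ |V(F)|\leq\theta\}.
\]
Finally, we answer a second question of the same authors by showing that no graph attains their bound on $f(G,k)$ for any $k\geq 2$.
\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple. We write $\N=\{1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. For a graph $G$, the notation $G[S]$, $N_G(v)$, and $d_G(v)$ stands for an induced subgraph, a neighborhood, and a degree. The coloring number $\col(G)$ is one more than the degeneracy of $G$. The Cartesian product $G\square H$ has vertex set $V(G)\times V(H)$, and two of its vertices are adjacent when they agree in one coordinate and are adjacent in the other.

\subsection{DP-Coloring and the DP Color Function}

DP-coloring, due to Dvo\v{r}\'{a}k and Postle~\cite{DP}, extends list coloring by letting each edge specify its own conflicts between the colors of its ends. A \emph{cover} of $G$ is a pair $\cH=(L,H)$, where $H$ is a graph whose vertices are called \emph{colors}, such that:

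\medskip
\noindent (1) the \emph{lists} $L(v)$, $v\in V(G)$, are disjoint, possibly empty, independent sets whose union is $V(H)$;\footnote{In~\cite{KMSS} the lists are cliques. The two conventions give the same colorings.}\\
(2) for $u\neq v$, the edges between $L(u)$ and $L(v)$ form a matching, which is empty unless $uv\in E(G)$.
\medskip

An \emph{$\cH$-coloring} is an independent set of $H$ with one color from each list, and $\cH$ is \emph{bad} if there is none. The cover is \emph{$q$-fold} if all lists have size $q$, and \emph{full} if the matching on each edge of $G$ is perfect. The \emph{canonical} $q$-fold cover has lists $\{v\}\times[q]$ and edges $(u,i)(v,i)$ for $uv\in E(G)$. Its colorings are the proper $q$-colorings of $G$, whose number is $P(G,q)$.

The \emph{DP-chromatic number} $\chi_{DP}(G)$ is the least $q$ for which $G$ has no bad $q$-fold cover. It is monotone under taking subgraphs and is at most $\col(G)$. Adding edges to a bad cover keeps it bad, so upper bounds need only be checked on full covers. The \emph{DP color function} $P_{DP}(G,q)$, introduced by Kaul and Mudrock~\cite{KM}, is the least number of colorings of a $q$-fold cover of $G$.

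\subsection{DP-Coloring Cartesian Products of Graphs}

Extending a list coloring theorem of Borowiecki, Jendrol, Kr\'{a}l, and Mi\v{s}kuf~\cite{BJKM}, Kaul, Mudrock, Sharma, and Stratton proved the following bound and showed that it is sharp.

\begin{thm}[\cite{KMSS}]\label{thm: old upper}
All graphs $G$ and $H$ satisfy $\chi_{DP}(G\square H)\leq\chi_{DP}(G)+\col(H)-1$, and likewise with $G$ and $H$ exchanged.
\end{thm}

\begin{thm}[\cite{KMSS}]\label{thm: old sharp}
If $t\geq P_{DP}(G,\chi_{DP}(G)+k-1)^k$, then $\chi_{DP}(G\square K_{k,t})=\chi_{DP}(G)+k$.
\end{thm}

Let $f(G,k)$ be the least $t$ with $\chi_{DP}(G\square K_{k,t})=\chi_{DP}(G)+k$. They posed two questions about it.

\begin{ques}[\cite{KMSS}]\label{ques: value}
Determine $f(G,k)$.
\end{ques}

\begin{ques}[\cite{KMSS}]\label{ques: attained}
Is there a graph $G$ that attains the bound of Theorem~\ref{thm: old sharp} for all $k$?
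\end{ques}

For a single vertex, Mudrock~\cite{M} had already shown that
\begin{equation}\label{eq: mudrock}
\frac{k^k}{k!}\leq f(K_1,k)\leq 1+\frac{k^k}{k!}\,(1+\ln k!).
\end{equation}
Theorem~\ref{thm: old sharp} was improved for cycles in~\cite{KMSS}, and for critical graphs with $\chi=\chi_{DP}$ by Kaul, Mudrock, and Sharma~\cite{KMS}. The strongest result of this kind that we know is due to Kaul, Mudrock, Psyhogios, Sharma, Siutkin, and Upadhyay. A \emph{covering family} of $[q]^k$ is a set of $k$-tuples of permutations of $[q]$ such that each element of $[q]^k$ is sent by one of them to a tuple with distinct entries.

\begin{thm}[\cite{KMPSSU}]\label{thm: covering}
Suppose $\chi(G)=\chi_{DP}(G)$, $k\geq2$, and $q=\chi_{DP}(G)+k-1$. If $[q]^k$ has a covering family of size $c$, then $f(G,k)\leq c\,(P(G,q)/q)^k$.
\end{thm}

The same paper refines the lower order terms in~\eqref{eq: mudrock} and proves $f(K_1,4)=12$. For a fixed graph $G$ on $n$ vertices, the bound of Theorem~\ref{thm: old sharp} is $\Theta(k^{nk})$, and all of the improvements above are $\Omega(k^{(n-1)k})$. As far as we know, lower bounds on $f(G,k)$ have been proved only for $G=K_1$ and for $k=1$.

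\subsection{Outline of Results and Open Questions}

A \emph{$(k,t)$-bigraph}, where $k,t\in\N$, is a bipartite graph $B$ with nonempty parts $X$ and $Y$ in which the vertices of $Y$ have degree at most $k$ and those of $X$ have degree at most $t$. It is \emph{regular} if all these degrees are exactly $k$ and $t$, as in $K_{k,t}$. Theorem~\ref{thm: old upper} gives $\chi_{DP}(G\square B)\leq\chi_{DP}(G)+k$.

For real $\theta\geq1$, let $\chi_{DP}^{\theta}(G)$ be the largest DP-chromatic number of a subgraph of $G$ on at most $\theta$ vertices, and put $\chi_{DP}^{\theta}(G)=0$ for $\theta<1$. In Section~\ref{two} we show that this local parameter can replace $\chi_{DP}(G)$.

\begin{thm}\label{thm: local}
Let $G$ have maximum degree at most $\Delta\in\N$, and let $k\geq2$ satisfy $k>10\Delta\ln k$. Then every $(k,t)$-bigraph $B$ satisfies
\[
\chi_{DP}(G\square B)\leq\chi_{DP}^{\theta}(G)+k,\qquad\text{where } \theta=\frac{\ln t}{k-10\Delta\ln k}.
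\]
\end{thm}

For an integer $r$ with $0\leq r<\chi_{DP}(G)$, let $\nu_r(G)$ be the least size of a set $S$ with $\chi_{DP}(G[S])>r$. Thus $\chi_{DP}^\theta(G)>r$ exactly when $\nu_r(G)\leq\theta$. We write $\nu(G)$ for the case $r=\chi_{DP}(G)-1$. In Section~\ref{three} we prove a matching lower bound. For $r=\chi_{DP}(G)-1$ and $B=K_{k,t}$, it replaces the threshold of Theorem~\ref{thm: old sharp} by one that is only exponential in $k$.

\begin{thm}\label{thm: sharp}
Let $0\leq r<\chi_{DP}(G)$, $\nu=\nu_r(G)$, $k\in\N$, and $q=k+r$. Put $z=\lfloor q/r\rfloor$ if $r\geq1$, and $z=1$ if $r=0$. Then $\chi_{DP}(G\square B)>k+r$ for every regular $(k,t)$-bigraph $B$ with
\[
t>\frac{\nu k\ln q}{z}\left(\frac{q^k}{k!}\right)^{\nu}.
\]
\end{thm}

Together the two theorems give exact values.

\begin{cor}\label{cor: exact}
Let $\Delta\in\N$ and $\theta>1$, and let $k$ be sufficiently large in terms of $\Delta$ and $\theta$. If $G$ has maximum degree at most $\Delta$ and $B$ is a regular $(k,\lfloor e^{\theta k}\rfloor)$-bigraph, then $\chi_{DP}(G\square B)=\chi_{DP}^{\theta}(G)+k$.
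\end{cor}

For example, if $\theta\geq2$ and $G$ has an edge and girth greater than $\theta$, then the value is $k+2$. Theorem~\ref{thm: old upper} gives only $k+\chi_{DP}(G)$, and $\chi_{DP}(G)$ can be arbitrarily large for such graphs~\cite{E}. We also obtain the growth rate of $f(G,k)$, uniformly in the order of $G$.

\begin{cor}\label{cor: rate}
If $G$ has maximum degree at most $\Delta\in\N$ and $k\geq2$, then
\[
e^kk^{-10\Delta}\leq f(G,k)^{1/\nu(G)}\leq e^kk^{5\Delta}.
\]
\end{cor}

In Section~\ref{four} we refine this for fixed $G$. There we define an explicit integer $\gamma(G)\geq0$ from the bad covers of the subgraphs of order $\nu(G)$, and we prove the following.

\begin{thm}\label{thm: poly}
Let $G$ be any graph, $\nu=\nu(G)$, and $\gamma=\gamma(G)$. There are constants $c,C>0$, depending only on $G$, such that for all $k\geq2$,
\[
c\,\frac{e^{\nu k}}{k^{\gamma+\nu/2}}\leq f(G,k)\leq C\,(k\ln k)\,\frac{e^{\nu k}}{k^{\gamma+\nu/2}}.
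\]
\end{thm}

The main term is $e^{2k}/k^2$ for a forest with an edge and $e^{mk}/k^{3m/2-1}$ for $K_m$. For $C_n$ it is $e^{nk}/k^{n/2+2}$ when $n$ is odd and $e^{nk}/k^{n/2+1}$ when $n$ is even.

Theorem~\ref{thm: poly} does not answer Question~\ref{ques: value} exactly. It answers it for every graph to the precision that is known for a single vertex, since the two sides of~\eqref{eq: mudrock} also differ by a factor of order $k\ln k$. We do not improve~\eqref{eq: mudrock}, and so the following remains open even for $K_1$.

\begin{ques}
For a fixed graph $G$, what is the order of magnitude of $f(G,k)\,k^{\gamma+\nu/2}e^{-\nu k}$?
\end{ques}

The results above are strongest when $k$ is large compared with the degrees in $G$. Section~\ref{five} treats arbitrary $k$. We first improve Theorem~\ref{thm: old sharp} for every graph and every $k\geq2$, which answers Question~\ref{ques: attained} in the negative. The restriction on $k$ is needed, since even cycles attain the bound when $k=1$~\cite{KMSS}.

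\begin{thm}\label{thm: pairs}
Let $G$ be any graph, $k\geq2$, and $P=P_{DP}(G,\chi_{DP}(G)+k-1)$. Then
\[
f(G,k)\leq\lceil P^2/2\rceil^{\lfloor k/2\rfloor}P^{\,k-2\lfloor k/2\rfloor}<P^k.
\]
\end{thm}

We then show that, for each fixed $k\geq2$, the known bounds for cycles and complete graphs can be lowered by a factor exponential in the number of vertices (Propositions~\ref{pro: cycles} and~\ref{pro: cliques}).

\section{A Local Upper Bound}\label{two}

To prove Theorem~\ref{thm: local}, we color $V(G)\times X$ first, in such a way that the rest of the product can still be colored. For $G=K_1$ this is the approach of Mudrock~\cite{M} and, with the Lov\'{a}sz Local Lemma, of Alon, Cambie, and Kang~\cite{ACK} and Cambie and Kang~\cite{CK}. For general $G$, the point is that a failure requires at least $\nu_r(G)$ vertices of one copy of $G$ to lose almost all of their colors at once.

\subsection{Volatile Choices and Minimal Bad Covers}

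A \emph{subcover} of a cover of $G$ is the cover of an induced subgraph $G[S]$ obtained by keeping a subset of each list $L(v)$, $v\in S$, and all edges among the colors kept. It is the \emph{restriction} to $S$ if these lists are kept whole. A bad cover is \emph{minimal} if no restriction to a proper subset of the vertices is bad. Every bad cover has a minimal bad restriction.

\begin{lem}\label{lem: minimal}
Let $0\leq r<\chi_{DP}(G)$, and let $(L,H)$ be a minimal bad cover of $G[S]$ whose lists have size at least $r$. Then $G[S]$ is connected, $|S|\geq\nu_r(G)$, and $|L(v)|\leq d_{G[S]}(v)$ for each $v\in S$.
\end{lem}

\begin{proof}
If $G[S]$ were disconnected, its components could be colored separately. Since the cover is bad, $\chi_{DP}(G[S])>r$, so $|S|\geq\nu_r(G)$. Finally, a coloring of $S-v$ exists and does not extend to $v$, and each neighbor of $v$ forbids at most one color of $L(v)$.
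\end{proof}

Let $B$ be a bipartite graph with parts $X$ and $Y$, and let $\cH=(L,H)$ be a cover of $G\square B$. The \emph{layer} of $w\in V(B)$ is $V(G)\times\{w\}$, which induces a copy of $G$. A \emph{choice} on a set $Z\subseteq V(G)\times X$ consists of one color from the list of each vertex of $Z$; it need not be independent.

Suppose $I$ is a choice on $Z$ and $S\times N_B(y)\subseteq Z$, where $S\subseteq V(G)$ and $y\in Y$. The \emph{residual cover} $\cH^I_{S,y}$ is the subcover on $S\times\{y\}$ formed by the colors with no neighbor in $I$. It depends only on the part of $I$ on $S\times N_B(y)$. Following~\cite{KMSS}, a choice $I$ on $V(G)\times X$ is \emph{volatile for $y$} if $\cH^I_{V(G),y}$ is bad. No edge joins the layers of two vertices of $Y$, so the criterion of~\cite{KMSS} holds for every $B$.

\begin{lem}[\cite{KMSS}]\label{lem: volatile}
The cover $\cH$ is bad if and only if each independent choice on $V(G)\times X$ is volatile for some $y\in Y$.
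\end{lem}

Let $\sigma(k,j)$ be the number of surjections from $[k]$ onto $[k-j]$. Then $\sigma(k,0)=k!$, and
\begin{equation}\label{eq: surj}
\binom{k-j}{j}\frac{k!}{2^j}\leq\sigma(k,j)\leq k^jk!\qquad(0\leq j\leq k/2).
\end{equation}
The lower bound counts the surjections that hit $j$ targets twice. For the upper bound, select one preimage of each target and then map the $j$ remaining points.

\subsection{A Counting Lemma}\label{sec: counting}

In this subsection $G$ has maximum degree at most $\Delta\in\N$, $0\leq r<\chi_{DP}(G)$, and $k\geq2$ satisfies $k>10\Delta\ln k$. Put
\[
q=k+r,\qquad a=q-\Delta-1,\qquad \delta=e^{-k}k^{10\Delta}.
\]
We have $r\leq\Delta$ and $k>6\Delta$, so $k\geq7$ and $k/2\leq a<k$. Also $\delta<1$.

Let $B$ be a $(k,t)$-bigraph in which every vertex of $Y$ has degree exactly $k$, and let $\cH$ be a full $q$-fold cover of $G\square B$. All residual lists have size at least $r$. The matchings identify the choices on $\{v\}\times N_B(y)$ with the maps from $N_B(y)$ to $L(v,y)$, and the residual list is the complement of the image. Hence a given set of $r+j$ colors of $(v,y)$ is the residual list for exactly $\sigma(k,j)$ of these choices.

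For nonempty $S\subseteq V(G)$, let $W(S)$ be the maximum, over $y\in Y$, of the number of choices $I$ on $S\times N_B(y)$ for which $\cH^I_{S,y}$ is a minimal bad cover. By Lemma~\ref{lem: minimal}, $W(S)=0$ unless $G[S]$ is connected and $|S|\geq\nu_r(G)$.

The next proof uses the counting method of Rosenfeld~\cite{R}, in the form developed by Wanless and Wood~\cite{WW}. We will apply the lemma with $h=1$ for general $B$ and with $h=k$ for $K_{k,t}$.

\begin{lem}\label{lem: counting}
Suppose $X$ is partitioned into blocks of size $h$, and vertices in the same block have the same neighborhood in $B$. If every $v\in V(G)$ satisfies
\[
t\sum_{S\ni v}W(S)\,a^{-k|S|}\leq\frac ha,
\]
then $\cH$ is not bad.
\end{lem}

\begin{proof}
A \emph{cell} is a set $\{v\}\times X'$, where $v\in V(G)$ and $X'$ is a block. Each set $S\times N_B(y)$ is a union of $k|S|/h$ cells. Let $U$ be a set of cells. Call a choice $I$ on $\bigcup U$ \emph{good} if it is independent and there is no pair $(S,y)$ with $S\times N_B(y)\subseteq\bigcup U$ for which $\cH^I_{S,y}$ is a minimal bad cover. Let $g(U)$ be the number of good choices. Restrictions of good choices are good, and $g(\emptyset)=1$. We prove by induction on $|U|$ that
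\begin{equation}\label{eq: growth}
g(U)\geq a^h\,g(U-D)\qquad\text{for each cell } D\in U.
\end{equation}

Write $D=\{v\}\times X'$. Each vertex of $D$ has at most $\Delta$ neighbors in $V(G)\times X$, none of them in $D$. So every good choice for $U-D$ has at least $(q-\Delta)^h=(a+1)^h$ independent extensions to $D$.

If such an extension $I$ is not good, then $\cH^I_{S,y}$ is minimal bad for some pair with $D\subseteq S\times N_B(y)\subseteq\bigcup U$. In particular $v\in S$, and $y$ is one of the at most $t$ neighbors of $X'$. Fix $(S,y)$, and let $U'$ be the set of cells in $S\times N_B(y)$. Then $I$ is determined by its part on $\bigcup U'$, for which there are at most $W(S)$ possibilities, and by its part on $\bigcup(U- U')$, which is good. Applying the induction hypothesis $|U'|-1$ times gives
\[
g(U- U')\leq a^{h-k|S|}\,g(U-D).
\]
Summing over $(S,y)$, we obtain
\begin{align*}
g(U)&\geq\Big((a+1)^h-a^ht\sum_{S\ni v}W(S)\,a^{-k|S|}\Big)g(U-D)\\
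&\geq\big((a+1)^h-ha^{h-1}\big)g(U-D)\geq a^h\,g(U-D).
\end{align*}
This proves~\eqref{eq: growth}. Therefore a good choice on $V(G)\times X$ exists. None of its residual covers has a minimal bad restriction, so it is volatile for no $y$, and Lemma~\ref{lem: volatile} applies.
\end{proof}

\begin{lem}\label{lem: tail}
For each $v\in V(G)$ and $s_0\in\N$,
\[
\sum_{S\ni v,\ |S|\geq s_0}W(S)\,a^{-k|S|}\leq\frac{\delta^{s_0}}{k}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem: minimal}, the lists of a minimal bad residual cover have size at most $\Delta$. By~\eqref{eq: surj} and $q\leq2k$, the number of choices on $\{u\}\times N_B(y)$ that leave at most $\Delta$ colors at $(u,y)$ is
\[
\sum_{\ell=r}^{\Delta}\binom q\ell\sigma(k,\ell-r)\leq k!\sum_{\ell=0}^{\Delta}(qk)^\ell\leq k!\,(1+qk)^\Delta\leq k!\,k^{3\Delta}.
\]
Thus $W(S)\leq(k!\,k^{3\Delta})^{|S|}$.

Since $1-x\geq4^{-x}$ on $[0,1/2]$, we have
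\[
a^k\geq k^k\Big(1-\frac{\Delta+1}{k}\Big)^k\geq k^k4^{-\Delta-1}\geq k^kk^{-\Delta-1}.
\]
Also $k!\leq e\sqrt k\,(k/e)^k\leq k^{3/2}(k/e)^k$. Hence $k!/a^k\leq e^{-k}k^{\Delta+5/2}$.

A connected set of $s$ vertices containing $v$ is the vertex set of a walk of length $2s-2$ starting at $v$, so there are at most $\Delta^{2s-2}\leq k^{2s}$ such sets. The sets of size $s$ therefore contribute at most $\varepsilon^s$, where
\[
\varepsilon=e^{-k}k^{4\Delta+9/2}\leq\delta k^{-3/2}\leq\frac{\delta}{2k}.
\]
Finally, $\sum_{s\geq s_0}\varepsilon^s\leq2\varepsilon^{s_0}\leq\delta^{s_0}/k$.
\end{proof}

\begin{customthm}{\ref{thm: local}}
Let $G$ have maximum degree at most $\Delta\in\N$, and let $k\geq2$ satisfy $k>10\Delta\ln k$. Then every $(k,t)$-bigraph $B$ satisfies $\chi_{DP}(G\square B)\leq\chi_{DP}^{\theta}(G)+k$, where $\theta=\ln t/(k-10\Delta\ln k)$.
\end{customthm}

\begin{proof}
Let $r=\chi_{DP}^\theta(G)$. If $r=\chi_{DP}(G)$, use Theorem~\ref{thm: old upper}. Otherwise $\nu=\nu_r(G)$ is defined and exceeds $\theta$, so $t=\delta^{-\theta}\leq\delta^{-\nu}$. By adding pendant vertices to $X$, we may assume that each vertex of $Y$ has degree exactly $k$.

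Consider any full $(k+r)$-fold cover of $G\square B$. Since $W(S)=0$ for $|S|<\nu$, Lemma~\ref{lem: tail} gives
\[
t\sum_{S\ni v}W(S)\,a^{-k|S|}\leq\frac{t\delta^\nu}{k}\leq\frac1k<\frac1a
\]
for each $v$. By Lemma~\ref{lem: counting} with $h=1$, the cover is not bad.
\end{proof}

\section{Sharpness of the Local Bound}\label{three}

\subsection{Independent Random Matchings}

In the bad covers of~\cite{KMSS,KMS,KMPSSU}, the matchings at different vertices of a layer are tied together through prescribed colorings of $G$. We choose them independently, as Bernshteyn~\cite{B} and Mudrock~\cite{M} did for graphs that are not products. A single layer can then block $(k!)^\nu$ choices on $\nu$ vertices.

Let $\cK$ be a $q$-fold cover of $G[S]$. From each list draw $k$ colors uniformly, with replacement and all independently, and delete the colors drawn. Let $\beta_k(\cK)$ be the probability that the remaining subcover is bad.

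\begin{lem}\label{lem: random}
If $B$ is a regular $(k,t)$-bigraph and $t\,\beta_k(\cK)>|S|\,k\ln q$, then $\chi_{DP}(G\square B)>q$.
\end{lem}

\begin{proof}
We may assume $S=V(G)$. Place a copy of $\cK$ on the layer of each $y\in Y$. Give $q$ colors to each vertex of $S\times X$, with no edges among these colors. On each edge $(v,x)(v,y)$, place an independent, uniformly random perfect matching.

Fix a choice $I$ on $S\times X$. It is volatile for each $y$ with probability $\beta=\beta_k(\cK)$, independently for different $y$. Since $|Y|=t|X|/k$, the expected number of choices that are volatile for no $y$ is
\[
q^{|S||X|}(1-\beta)^{|Y|}\leq\exp\big(|X|\,(|S|\ln q-t\beta/k)\big)<1.
\]
By Lemma~\ref{lem: volatile}, some outcome is a bad cover.
\end{proof}

To make $\beta_k(\cK)$ large, we pack many bad subcovers into $\cK$.

\begin{lem}\label{lem: copies}
Let $q=k+r$, and let $\cK_0=(L_0,H_0)$ be a bad cover of $G[S]$ with $|L_0(v)|=r+j_v$, where $0\leq j_v<k$. Suppose $H_0$ has $c$ components, and $N\in\N$ satisfies $N|L_0(v)|\leq q$ for all $v\in S$. Then $G[S]$ has a $q$-fold cover $\cK$ with
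\[
\beta_k(\cK)\geq N^c\prod_{v\in S}\frac{\sigma(k,j_v)}{q^k}.
\]
\end{lem}

\begin{proof}
Take $N$ disjoint copies of $\cK_0$, merge the $N$ lists of each vertex, and fill the lists to size $q$ with isolated colors. Selecting one of the $N$ copies of each component of $H_0$ gives $N^c$ distinct subcovers. Each is a copy of $\cK_0$, so each is bad. A given one is exactly what remains after the deletions with probability $\prod_v\sigma(k,j_v)/q^k$, and these $N^c$ events are disjoint.
\end{proof}

\begin{customthm}{\ref{thm: sharp}}
Let $0\leq r<\chi_{DP}(G)$, $\nu=\nu_r(G)$, $k\in\N$, and $q=k+r$. Put $z=\lfloor q/r\rfloor$ if $r\geq1$, and $z=1$ if $r=0$. Then $\chi_{DP}(G\square B)>k+r$ for every regular $(k,t)$-bigraph $B$ with $t>(\nu k\ln q/z)(q^k/k!)^\nu$.
\end{customthm}

\begin{proof}
Take a set $S$ of size $\nu$ and a bad $r$-fold cover $\cK_0$ of $G[S]$. Apply Lemma~\ref{lem: copies} with $N=z$ and all $j_v=0$. Since $c\geq1$ when $r\geq1$, we get $\beta_k(\cK)\geq z\,(k!/q^k)^\nu$. Now apply Lemma~\ref{lem: random}.
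\end{proof}

\subsection{Exact Values and the Growth Rate}

Stirling's formula and $(1+r/k)^k\leq e^r$ give
\begin{equation}\label{eq: stirling}
\frac{(k+r)^k}{k!}\leq\frac{e^{k+r}}{\sqrt{2\pi k}}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor: exact}]
Let $t=\lfloor e^{\theta k}\rfloor$. For large $k$ we have $\ln t/(k-10\Delta\ln k)<\lfloor\theta\rfloor+1$, so Theorem~\ref{thm: local} gives the upper bound.

For the lower bound, let $r=\chi_{DP}^\theta(G)-1$ and $\nu=\nu_r(G)$, so that $r<\nu\leq\theta$. We use~\eqref{eq: stirling} to estimate the threshold in Theorem~\ref{thm: sharp}. If $r=0$, then $\nu=1$ and the threshold is at most $e^kk\ln k$. If $r\geq1$, then $\nu\geq2$ and the threshold is $O(e^{\nu k}k^{-1}\ln k)$, with a constant depending only on $\theta$. In both cases it is less than $t$ for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: rate}]
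Let $\nu=\nu(G)$ and $q=\chi_{DP}(G)+k-1\leq k+\Delta$. If $1\leq t<(e^kk^{-10\Delta})^\nu$, then Theorem~\ref{thm: local} applies with $\theta<\nu$ and gives $\chi_{DP}(G\square K_{k,t})\leq q$. This proves the lower bound.

Next, $\ln q\leq\Delta k$, and $q^k/k!\leq e^kk^{2\Delta}$ by~\eqref{eq: stirling}. So Theorem~\ref{thm: sharp} gives
\[
f(G,k)\leq(1+\nu\Delta k^2)(e^kk^{2\Delta})^\nu\leq(1+k^2)^{\nu\Delta}(e^kk^{2\Delta})^\nu\leq(e^kk^{5\Delta})^\nu.\qedhere
\]
\end{proof}

Some dependence on $\Delta$ is necessary in these results. Fix $k$ and let $t=f(K_1,k)$. Theorem~\ref{thm: old sharp}, applied with $K_{k,t}$ as the first factor, gives $\chi_{DP}(K_{k,t}\square K_{1,T})=k+2$ for large $T$. Thus $f(K_{1,T},k)\leq f(K_1,k)=e^{k+o(k)}$ when $T$ is large in terms of $k$, although $\nu(K_{1,T})=2$.

\section{The Polynomial Factor}\label{four}

\subsection{Obstructions}

Fix $G$, and let $r=\chi_{DP}(G)-1$ and $\nu=\nu(G)$. An \emph{obstruction} of $G$ is a bad cover $\cK=(L,H)$ of a subgraph $G[S]$, where $|S|=\nu$, whose lists all have size at least $r$. Obstructions exist and are minimal, by the definition of $\nu$. By Lemma~\ref{lem: minimal}, there are finitely many of them up to renaming the colors within each list. Let $c(\cK)$ be the number of components of $H$. The \emph{weight} of $\cK$ is
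\[
c(\cK)+\sum_{v\in S}\big(|L(v)|-r\big),
\]
and $\gamma(G)$ is the largest weight of an obstruction of $G$.

\begin{customthm}{\ref{thm: poly}}
Let $G$ be any graph, $\nu=\nu(G)$, and $\gamma=\gamma(G)$. There are constants $c,C>0$, depending only on $G$, such that for all $k\geq2$,
\[
c\,\frac{e^{\nu k}}{k^{\gamma+\nu/2}}\leq f(G,k)\leq C\,(k\ln k)\,\frac{e^{\nu k}}{k^{\gamma+\nu/2}}.
\]
\end{customthm}

\begin{proof}
Implied constants depend only on $G$, and we may assume $k$ is large. Let $\Delta\in\N$ bound the degrees of $G$, and let $q=k+r$ and $a=q-\Delta-1$. Both $k!/q^k$ and $k!/a^k$ are $\Theta(\sqrt k\,e^{-k})$.

For the upper bound, take an obstruction $\cK_0$ of weight $\gamma$. Its lists have size at most $\Delta$, so Lemma~\ref{lem: copies} applies with $N=\lfloor q/\Delta\rfloor$. By~\eqref{eq: surj}, the resulting cover $\cK$ has
\[
\beta_k(\cK)=\Omega\big(k^\gamma(k!/q^k)^\nu\big)=\Omega\big(k^{\gamma+\nu/2}e^{-\nu k}\big).
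\]
Lemma~\ref{lem: random} gives $f(G,k)\leq1+\nu k\ln q/\beta_k(\cK)$, as required.

For the lower bound, let $\cH$ be a full $q$-fold cover of $G\square K_{k,t}$, and use the notation of Section~\ref{sec: counting}. Suppose $|S|=\nu$. Every minimal bad residual cover on $S\times\{y\}$ is a copy of an obstruction $\cK$ on $S$. Let the list sizes of $\cK$ be $r+j_v$.

Each color of $\cH$ has at most one neighbor in any given list. So a copy of a component of $\cK$ in the layer of $y$ is determined by the image of one of its colors. Hence at most $q^{c(\cK)}$ subcovers on $S\times\{y\}$ are copies of $\cK$. Each of them is the residual cover of $\prod_v\sigma(k,j_v)\leq k^{\sum_v j_v}(k!)^\nu$ choices on $S\times X$. Summing over the finitely many obstructions, we get $W(S)=O(k^\gamma(k!)^\nu)$.

Smaller sets have $W(S)=0$, and larger sets are covered by Lemma~\ref{lem: tail} with $s_0=\nu+1$. Since $\delta=e^{-k}k^{O(1)}$, each $v\in V(G)$ satisfies
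\[
\sum_{S\ni v}W(S)\,a^{-k|S|}\leq O\big(k^\gamma(k!/a^k)^\nu\big)+\delta^{\nu+1}=O\big(k^{\gamma+\nu/2}e^{-\nu k}\big).
\]
Apply Lemma~\ref{lem: counting} with $X$ as the only block, so that $h/a=k/a>1$. It shows that, for a suitable $c>0$, the cover $\cH$ is not bad whenever $t\leq c\,e^{\nu k}/k^{\gamma+\nu/2}$.
\end{proof}

\subsection{Examples}

We will use the known description of the bad covers of cycles.

\begin{lem}[see~\cite{KMSS}]\label{lem: cycle}
Let $(L,H)$ be a cover of $C_n$ whose lists have size at least $2$. It is bad if and only if it is full and $2$-fold, and $H$ consists of two $n$-cycles when $n$ is odd and of one $2n$-cycle when $n$ is even.
\end{lem}

\begin{pro}\label{pro: gamma}
(i) If $\chi_{DP}(G)=m$ and $G$ contains $K_m$, then $\nu(G)=m$ and $\gamma(G)=m-1$.

(ii) If $\chi_{DP}(G)=3$ and $G$ has girth $n$, then $\nu(G)=n$. Moreover, $\gamma(G)=2$ if $n$ is odd and $\gamma(G)=1$ if $n$ is even.
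\end{pro}

\begin{proof}
(i) Clearly $\nu(G)=m$. By Lemma~\ref{lem: minimal}, every obstruction is an $(m-1)$-fold cover of a copy of $K_m$. Suppose that for some $u\neq v$, a color of $u$ has no neighbor in $L(v)$. Then greedy coloring succeeds if we start with that color and end at $v$. So every obstruction is full. Each of its components therefore meets every list, and there are at most $m-1$ components. The canonical cover has exactly $m-1$.

(ii) Forests have DP-chromatic number at most $2$ and cycles have DP-chromatic number $3$. So $\nu(G)=n$, and every obstruction is a cover of an induced $n$-cycle. It is $2$-fold by Lemma~\ref{lem: minimal}, and Lemma~\ref{lem: cycle} gives its number of components.
\end{proof}

\section{Bounds for Every $k$}\label{five}

In this section $B=K_{k,t}$ and $X=\{x_1,\ldots,x_k\}$. We regard a coloring of a layer as a function on $V(G)$.

\subsection{Arbitrary Graphs}

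The proof of Theorem~\ref{thm: old sharp} spends one vertex of $Y$ on each $k$-tuple of colorings of $G$. The improvements in~\cite{KMS,KMPSSU} group these tuples using the symmetry of the canonical cover, which a general cover lacks. We use the symmetry between two layers instead.

\begin{customthm}{\ref{thm: pairs}}
Let $G$ be any graph, $k\geq2$, and $P=P_{DP}(G,\chi_{DP}(G)+k-1)$. Then $f(G,k)\leq\lceil P^2/2\rceil^{\lfloor k/2\rfloor}P^{\,k-2\lfloor k/2\rfloor}<P^k$.
\end{customthm}

\begin{proof}
Let $m=\chi_{DP}(G)$ and $q=m+k-1$. Let $\cK$ be a $q$-fold cover of $G$ with exactly $P$ colorings. Deleting the colors of one coloring leaves lists of size at least $m$, so there is a second coloring. Thus $P\geq2$, which gives the strict inequality.

Call two ordered pairs of colorings $(\phi_1,\phi_2)$ and $(\psi_1,\psi_2)$ \emph{compatible} if, for each vertex $v$, we have $\phi_1(v)=\psi_1(v)$ exactly when $\phi_2(v)=\psi_2(v)$. The pair $(\phi,\psi)$ is compatible with $(\psi,\phi)$, and $(\phi,\phi)$ is compatible with $(\psi,\psi)$. So the $P^2$ pairs can be split into $\binom P2+\lceil P/2\rceil=\lceil P^2/2\rceil$ classes, each consisting of one pair or of two compatible pairs.

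Place $\cK$ on the layer of each $x_j$. Let $Y$ have one vertex $y$ for each way of selecting a class for every $i\in[\lfloor k/2\rfloor]$ and, if $k$ is odd, one further coloring $\phi$. Name the colors of each vertex $(v,y)$ as $1,\ldots,q$, and place a bad $(m-1)$-fold cover of $G$ on the colors $k+1,\ldots,q$ of this layer.

Suppose the $i$th class of $y$ is $\{(\phi_1,\phi_2),(\psi_1,\psi_2)\}$, where the two pairs may be equal. For each $v$, join the color $\phi_1(v)$ of $(v,x_{2i-1})$ and the color $\phi_2(v)$ of $(v,x_{2i})$ to the colors $2i-1$ and $2i$ of $(v,y)$, respectively. If $\psi_1(v)\neq\phi_1(v)$, then also $\psi_2(v)\neq\phi_2(v)$. In that case, join the color $\psi_1(v)$ of $(v,x_{2i-1})$ and the color $\psi_2(v)$ of $(v,x_{2i})$ to $2i$ and $2i-1$, respectively. If $k$ is odd, join the color $\phi(v)$ of $(v,x_k)$ to $k$.

These edges form matchings, and either pair of the $i$th class deletes both $2i-1$ and $2i$ from every list in the layer of $y$. Hence each independent choice on $V(G)\times X$ deletes the colors $1,\ldots,k$ throughout the layer of some $y$, and it is volatile for that $y$. By Lemma~\ref{lem: volatile}, the cover is bad.
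\end{proof}

\subsection{Cycles}

Recall from~\cite{KM} that $P_{DP}(C_n,k+2)$ is $(k+1)^n-(k+1)$ for odd $n$ and $(k+1)^n-1$ for even $n$.

\begin{pro}\label{pro: cycles}
Let $n\geq3$, $k\in\N$, and $q=k+2$. Put $z=\binom q2$ if $n$ is odd and $z=\lfloor q/2\rfloor$ if $n$ is even. Then
\[
\frac{P_{DP}(C_n,q)^k}{z\,(k!)^n}\leq f(C_n,k)\leq1+\frac{nk\ln q}{z}\left(\frac{q^k}{k!}\right)^n.
\]
\end{pro}

\begin{proof}
For even $n$, the upper bound is Theorem~\ref{thm: sharp}. For odd $n$, any two colors of the canonical $q$-fold cover $\cK$ form a bad subcover. So $\beta_k(\cK)\geq\binom q2(k!/q^k)^n$, and Lemma~\ref{lem: random} applies.

For the lower bound, take a full $q$-fold cover of $C_n\square K_{k,t}$. Its restriction to the layer of $y$ is $2$-regular. By Lemma~\ref{lem: cycle}, a bad residual cover of this layer is a union of components of the restriction. For odd $n$ it consists of two components that meet each list once, and for even $n$ of one component that meets each list twice. So there are at most $z$ possible bad residual covers, and each arises from $(k!)^n$ choices. There are at least $P_{DP}(C_n,q)^k$ independent choices on $V(C_n)\times X$. By Lemma~\ref{lem: volatile}, a bad cover needs $tz(k!)^n\geq P_{DP}(C_n,q)^k$.
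\end{proof}

For $k=1$ the lower bound is the exact value found in~\cite{KMSS}. For fixed $k$, the bounds in~\cite{KMSS,KMS,KMPSSU} are of order $(k+1)^{kn}$. Proposition~\ref{pro: cycles} places the exponential growth rate in $n$ between $(k+1)^k/k!$ and $(k+2)^k/k!$, which differ by a factor less than $e$. For $k=2,3,4$, the upper bound on this rate drops from $9$, $64$, $625$ to $8$, $125/6$, $54$.

\subsection{Complete Graphs}

When $m$ is much larger than $k$, few choices on a copy of $K_m$ are independent, and it is better to adapt the random matchings to them. Let $\Lambda_k$ be the number of Latin squares of order $k$.

\begin{pro}\label{pro: cliques}
Let $m,k\geq2$, $q=m+k-1$, and $P=P(K_m,q)$. Then
\[
f(K_m,k)\leq1+\frac{kP^k\ln P}{\Lambda_k^{\lfloor m/k\rfloor}}.
\]
\end{pro}

\begin{proof}
Split $V(K_m)$ into groups $V_1,\ldots,V_{\lceil m/k\rceil}$, all of size $k$ except possibly the last. Let $A_i=\{(i-1)k+1,\ldots,ik\}$. These sets lie in $[q]$, because $k\lceil m/k\rceil\leq q$. Place the canonical $q$-fold cover on every layer.

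Independently for each $y$, choose independent uniform permutations $\pi_1,\ldots,\pi_k$ of $[q]$. For $v\in V_i$, join the color $c$ of $(v,x_j)$ to the color $\pi_j(c)-(i-1)k$ of $(v,y)$ whenever $\pi_j(c)\in A_i$.

Fix proper $q$-colorings $\phi_1,\ldots,\phi_k$ of the layers of $x_1,\ldots,x_k$. The tuple $(\pi_1\phi_1,\ldots,\pi_k\phi_k)$ is uniform among the $P^k$ tuples of proper $q$-colorings. At least $\Lambda_k^{\lfloor m/k\rfloor}$ of these tuples restrict on every $V_i\times[k]$ to a Latin square or rectangle with symbol set $A_i$. For such a tuple, the colors $1,\ldots,k$ are deleted throughout the layer of $y$, which leaves a bad canonical $(m-1)$-fold cover.

So the expected number of independent choices that are volatile for no $y$ is at most $P^k\exp(-t\Lambda_k^{\lfloor m/k\rfloor}/P^k)$. This is less than $1$ once $t>kP^k\ln P/\Lambda_k^{\lfloor m/k\rfloor}$, and Lemma~\ref{lem: volatile} completes the proof.
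\end{proof}

For fixed $k\geq2$, the bound of Theorem~\ref{thm: covering} for $K_m$ is at least $P^k/q^k$. Since $\Lambda_k\geq2$, Proposition~\ref{pro: cliques} improves on it by a factor exponential in $m$.

\begin{thebibliography}{99}

\bibitem{ACK} N. Alon, S. Cambie, and R. J. Kang, Asymmetric list sizes in bipartite graphs, \emph{Ann. Comb.} 25 (2021), 913--933.

\bibitem{B} A. Bernshteyn, The asymptotic behavior of the correspondence chromatic number, \emph{Discrete Math.} 339 (2016), 2680--2692.

\bibitem{BJKM} M. Borowiecki, S. Jendrol, D. Kr\'{a}l, and J. Mi\v{s}kuf, List coloring of Cartesian products of graphs, \emph{Discrete Math.} 306 (2006), 1955--1958.

\bibitem{CK} S. Cambie and R. J. Kang, Independent transversals in bipartite correspondence-covers, \emph{Canad. Math. Bull.} 65 (2022), 882--894.

\bibitem{DP} Z. Dvo\v{r}\'{a}k and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

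\bibitem{E} P. Erd\H{o}s, Graph theory and probability, \emph{Canad. J. Math.} 11 (1959), 34--38.

\bibitem{KM} H. Kaul and J. A. Mudrock, On the chromatic polynomial and counting DP-colorings of graphs, \emph{Adv. Appl. Math.} 123 (2021), 102131.

\bibitem{KMPSSU} H. Kaul, J. A. Mudrock, E. A. Psyhogios, G. Sharma, I. Siutkin, and A. Upadhyay, Covering families for DP-coloring of Cartesian products with complete bipartite graphs, arXiv:2609.33966 (2026).

\bibitem{KMS} H. Kaul, J. A. Mudrock, and G. Sharma, On the DP-chromatic number of Cartesian products of critical graphs, arXiv:2507.21421 (2025).

\bibitem{KMSS} H. Kaul, J. A. Mudrock, G. Sharma, and Q. Stratton, DP-coloring Cartesian products of graphs, arXiv:2110.04700 (2021).

\bibitem{M} J. A. Mudrock, A note on the DP-chromatic number of complete bipartite graphs, \emph{Discrete Math.} 341 (2018), 3148--3151.

\bibitem{R} M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, \emph{Electron. J. Combin.} 27 (2020), P3.43.

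\bibitem{WW} I. M. Wanless and D. R. Wood, A general framework for hypergraph colouring, arXiv:2008.00775 (2020).

\end{thebibliography}

\end{document}
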